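\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\overline{\mathcal E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Concavity and the Weak Lefschetz Property]{Concavity of Gorenstein Hilbert functions and the Weak Lefschetz Property}
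\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a codimension 3 artinian Gorenstein algebra of socle degree $e$, in characteristic zero. We prove that $A$ has the Weak Lefschetz Property (WLP) if its Hilbert function satisfies $2h_s-h_{s-1}-h_{s+1}\le 3$ for some $s$ with $|s-e/2|\le 1$. This covers initial degree at most 3, and every Hilbert function of a complete intersection. With no hypothesis on the Hilbert function, we show that a general linear form has maximal rank in all but fewer than $\sqrt e$ degrees, and that a general square matrix of linear forms, of suitable size, has maximal rank in all degrees. Consequently $A$ has the Sperner property, and the first half of every codimension 3 level Hilbert function is differentiable. Finally, we prove the WLP for $e\le 8$ and for $e=10$.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function of a graded artinian algebra sometimes determines the rank of multiplication by a general linear form. For Gorenstein algebras of codimension 3 in characteristic zero this is expected to happen always, since all of them are conjectured to have the Weak Lefschetz Property (WLP). Following Migliore and Zanello \cite{MZ}, we approach the conjecture through the following problem.

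\medskip
\noindent{\bf Question:} {\em For which codimension 3 Gorenstein Hilbert functions $(1,3,h_2,\dots,h_e)$ does every Gorenstein algebra with that Hilbert function have the WLP? How much of the WLP can be proved for all of them?}
\medskip

Complete intersections of codimension 3 have the WLP by \cite{HMNW}. In \cite{MZ} the WLP was established when the initial degree is 2, and when $h_s\le 3s-1$ for some $3\le s\le \frac e2-1$. Ragusa and Zappal\`a \cite{RZ} found further Hilbert functions that force it. Boij, Migliore, Mir\'o-Roig, Nagel and Zanello \cite{BMMNZ} reduced the conjecture to compressed algebras of odd socle degree and settled the case $(1,3,6,6,3,1)$, which gives the WLP for $e\le 6$. When the Sperner number $\max h_i$ is at most 6, even the Strong Lefschetz Property holds \cite{AAISY}. More recently, the WLP was proved in \cite{BMMN}, in any codimension, for Sperner number at most $e+1$.

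Our main result, Theorem \ref{main}, bounds from below the {\em concavity}
\[
c(s)=2h_s-h_{s-1}-h_{s+1}
\]
of the Hilbert function of any algebra on which injectivity fails. In particular,
\begin{equation}\label{criterion}
\text{the WLP holds if } c(s)\le 3 \text{ for some $s$ with } |s-\tfrac e2|\le 1 .
\end{equation}
In codimension 3, this criterion contains each of the cases of the WLP just listed. For instance, the Hilbert functions of \cite{RZ} have $c(s)\le 1$ for such an $s$, and those of complete intersections have $c(s)\le 2$. It also improves their bounds (Corollary \ref{numerical}). Initial degree 2 becomes 3, the bound $3s-1$ becomes $4s-3$, and the bound $e+1$ becomes $2e-5$. For even $e$ we obtain $5$, $6s-10$ and $3e-14$, respectively.

We do not prove the full conjecture, but two of our results apply to every codimension 3 Gorenstein algebra. First, maximal rank can fail only in fewer than $\sqrt e$ central degrees (Corollary \ref{window}). Second, the conjecture becomes true if the linear form is replaced by a square matrix of linear forms (Theorem \ref{matrix}). This is enough for two known consequences of the conjecture. One is the Sperner property. The other is the differentiability of the first half of every codimension 3 level Hilbert function, which was obtained conditionally in \cite[Section 2]{BMMNZ}, where an unconditional proof was asked for.

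The use of the syzygy bundle and the Grauert--M\"ulich theorem goes back to \cite{HMNW} in rank 2, and to Brenner and Kaid \cite{BK} for semistable bundles of higher rank. The syzygy bundle of a Gorenstein ideal need not be semistable. Our main tool, developed in Section 2, is that its instability comes entirely from syzygies of low degree, which are harmless for the WLP. Section 3 contains the results described above. In Section 4 we treat $(1,3,6,10,10,6,3,1)$, the first Hilbert function not covered by \eqref{criterion}, and obtain the WLP for $e\le 8$ and $e=10$.

\section{Background and preparatory results}

Let $R=k[x,y,z]$, where $k$ has characteristic zero. Throughout, $A=R/I$ is a graded artinian Gorenstein algebra of socle degree $e\ge1$. We write $h_i=\dim_k A_i$ and $\Delta h(i)=h_i-h_{i-1}$. The algebra has the {\em WLP} if $\times L:A_i\to A_{i+1}$ has maximal rank for all $i$, where $L$ is a general linear form. Ranks of such general maps are unaffected by field extension, and $A$ is defined over a finitely generated field. So in studying them we may, and do, take $k=\mathbb C$.

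Set $n=\lceil e/2\rceil-1$, the largest integer less than $e/2$.

\begin{remark}\label{facts}
We will use two standard facts.
\begin{enumerate}
\item The socle of $A$ is $A_e$, so if $\times L$ is injective on $A_n$, then it is injective in all lower degrees. Its transpose in degree $i$ is $\times L$ in degree $e-1-i$. Hence injectivity on $A_n$ implies the WLP.
\item By \cite[Theorem 4.2]{St}, $\Delta h$ is an O-sequence in degrees $\le e/2$. That is, in this range it equals $s+1$ in each degree $s$ with $I_s=0$, and it is non-increasing from the last such degree on. Hence if $\Delta h(n)\ge a$, then $n\ge a-1$ and $\Delta h(s)\ge\min\{s+1,a\}$ for $0\le s\le n$.
\end{enumerate}
\end{remark}

We need the following results on vector bundles. Semistability always refers to the slope.

\begin{theorem}\label{cited}
Let $\mathcal V$ be a vector bundle on $\PP^2$ and let $C\subset \PP^2$ be a smooth curve.
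\begin{itemize}
\item[i)] {\em (Grauert--M\"ulich, Spindler)} Suppose that $\mathcal V$ restricts to $\bigoplus_{l=1}^r\cO(a_l)$ on a general line, with $a_1\ge\dots\ge a_r$. If $a_q-a_{q+1}\ge2$, then $\mathcal V$ has a subsheaf of rank $q$ with first Chern class $a_1+\dots+a_q$.
\item[ii)] {\em (Flenner)} If $\mathcal V$ is semistable, so is its restriction to a general curve of any sufficiently large degree.
\item[iii)] {\em (Faltings)} If $\mathcal W$ is a semistable bundle on $C$, there is a nonzero bundle $\cU$ on $C$ with $H^0(\mathcal W\otimes\cU)=H^1(\mathcal W\otimes\cU)=0$.
\item[iv)] A nonzero bundle $\cU$ on $C$ with $H^0(\cU(-1))=H^1(\cU(-1))=0$ has a resolution $0\to\cO_{\PP^2}(-1)^m\to\cO_{\PP^2}^m\to\cU\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
See, in this order, \cite[Chapter II, Theorem 2.1.4]{OSS}, \cite{Fl}, \cite{Fa} and \cite[Proposition 2.1]{ES}.
\end{proof}

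Put $\theta=e+3$. By the Buchsbaum--Eisenbud theorem \cite{BE}, $I$ has minimal generators $F_1,\dots,F_{2t+1}$, of degrees $d_1\ge\dots\ge d_{2t+1}$, for which the sheafified minimal resolution is
\begin{equation}\label{res}
0\to\cO(-\theta)\to\cF=\bigoplus_\nu\cO(d_\nu-\theta)\stackrel{\Phi}{\longrightarrow}\cG=\bigoplus_\nu\cO(-d_\nu)\to\cO\to0 .
\end{equation}
Here $\Phi$ is alternating, and both outer maps are given by the $F_\nu$. The image $\cE$ of $\Phi$ is the {\em syzygy bundle}. It has rank $2t$, and $\bigoplus_iH^1(\cE(i))\cong A$ as $R$-modules. The formula
\begin{equation}\label{omega}
\omega(\Phi u,w)=u^Tw\qquad(u\in\cF,\ w\in\cE\subset\cG)
\end{equation}
defines an alternating form $\omega:\cE\otimes\cE\to\cO(-\theta)$ which is nondegenerate at every point. A subsheaf is {\em isotropic} if $\omega$ vanishes on it. For a coherent sheaf $\cS$ on $\PP^2$ we set
\[
\delta(\cS)=c_1(\cS)+\tfrac{\theta}{2}\rk\cS .
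\]
This number is additive in exact sequences, and does not change if $\cS$ is modified at finitely many points.

The next lemma uses the familiar device of bounding subsheaves through exterior powers. The exact sequence in its proof is closely related to the complexes with which Sam and Weyman \cite{SW} describe the Koszul homology of Pfaffian ideals.

\begin{lemma}\label{isotropic}
If $\cS\subset\cE$ is isotropic of rank $q\ge 1$, then $\delta(\cS)\le\sum_{\nu=1}^q(d_\nu-\frac\theta2)$.
\end{lemma}

\begin{proof}
We have $q\le t$; put $a=t-q+1$. Let $\Lambda$ denote contraction with $\omega$ on $\bigwedge\cE$, and also contraction with the pullback of $\omega$ on $\bigwedge\cF$. It lowers the exterior degree by 2. Recall that for a symplectic vector space $E$ of dimension $2t$ in characteristic zero,
\begin{equation}\label{HL}
\Lambda^j:\textstyle\bigwedge^{t+j}E\to\bigwedge^{t-j}E\quad\text{is bijective for all }j\ge0 .
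\end{equation}
Let $\mathcal C$ be the cokernel of $\Lambda^a:(\bigwedge^{q+2a}\cE)(a\theta)\to\bigwedge^q\cE$. By \eqref{HL} with $j=a+1$, this map is injective on every fibre, and its image meets $\ker\Lambda$ only in zero.

We claim that the sequence
\begin{equation}\label{wedge}
0\to\textstyle(\bigwedge^{q+2a}\cF)(a\theta)\stackrel{\Lambda^a}{\longrightarrow}\bigwedge^q\cF\to\mathcal C\to0
\end{equation}
is exact. Write a fibre of $\cF$ as $E\oplus kv$, where $v$ spans the kernel of $\Phi$. On this fibre, $\Lambda^a$ is the direct sum of the maps
\[
\textstyle\bigwedge^{q+2a}E\to\bigwedge^qE\qquad\text{and}\qquad v\wedge\bigwedge^{t+a}E\to v\wedge\bigwedge^{t-a}E .
\]
The first is injective, and its cokernel is the fibre of $\mathcal C$. The second is bijective by \eqref{HL}. This proves the claim.

The inclusion of $\cS$ gives a nonzero map $\cO(c_1(\cS))=(\bigwedge^q\cS)^{**}\to\bigwedge^q\cE$. Its image is killed by $\Lambda$, because $\cS$ is isotropic. So the induced map to $\mathcal C$ is nonzero. The first term of \eqref{wedge} is a sum of line bundles, so none of its twists has first cohomology. Hence our map lifts to a nonzero map $\cO(c_1(\cS))\to\bigwedge^q\cF$. It follows that $c_1(\cS)\le\sum_{\nu\le q}(d_\nu-\theta)$, which is the assertion.
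\end{proof}

Let $p\ge0$ be the number of indices $\nu$ with $d_\nu\ge\theta/2$. Let $\cN\subset\cE$ be the image of the first $p$ summands of $\cF$; these are the minimal syzygies of degree at most $\theta/2$. The entry $\Phi_{\mu\nu}$ has degree $\theta-d_\mu-d_\nu$, so by minimality it vanishes for $\mu,\nu\le p$. Thus $\cN$ is isotropic, and $p<2t+1$. The kernel of $\Phi$ is generated by a vector with no zero entry, so
\[
\cN\cong\bigoplus_{\nu\le p}\cO(d_\nu-\theta).
\]
The saturation of $\cN$ is isotropic too, so by Lemma \ref{isotropic} it has the same first Chern class as $\cN$. Therefore $\cN$ is a subbundle of $\cE$ outside a finite set $Z$. By \eqref{omega}, its orthogonal $\cN^\perp$ consists of the elements of $\cE\subset \cG$ whose first $p$ components vanish. We define
\[
\bE=(\cN^\perp/\cN)^{**}.
\]
This is a vector bundle of rank $2t-2p$, possibly zero. It inherits from $\omega$ an alternating form with values in $\cO(-\theta)$.

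\begin{proposition}\label{core}
Every subsheaf $\cS\subset\bE$ satisfies $\delta(\cS)\le0$, and if equality holds then $\rk\cS$ is even. Moreover $\delta(\bE)=0$, so $\bE$ is either zero or semistable of slope $-\theta/2$.
\end{proposition}

\begin{proof}
Let $\cT=\cS\cap\cS^\perp$, and let $q$ be its rank. If $q>0$, the preimage of $\cT$ in $\cN^\perp$ is isotropic of rank $p+q$. Lemma \ref{isotropic} then gives
\[
\delta(\cT)\le\sum_{\nu=p+1}^{p+q}(d_\nu-\tfrac\theta2)<0 .
\]
The torsion-free sheaf $\cS/\cT$ carries a generically nondegenerate alternating form. So it has even rank and embeds in $(\cS/\cT)^*(-\theta)$. Comparing first Chern classes gives $\delta(\cS/\cT)\le0$. Thus $\delta(\cS)\le 0$, and equality forces $\cT=0$ and $\rk \cS$ even.

Finally, $\cE\cong\cE^*(-\theta)$, and $\cE/\cN^\perp\cong\cN^*(-\theta)$ outside $Z$. Hence $\delta(\bE)=\delta(\cE)=0$.
\end{proof}

We now relate $\bE$ to multiplication maps. Let $\bL$ be an $m\times m$ matrix of linear forms whose determinant defines a curve disjoint from $Z$. Put $\cU=\coker(\bL:\cO(-1)^m\to\cO^m)$. For $m=1$ this is the structure sheaf of a line.

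\begin{lemma}\label{lift}
Let $i<e/2$. Then $H^0(\cE(i+1)\otimes\cU)=H^0(\cN^\perp(i+1)\otimes\cU)$. If the resulting map
\[
H^0(\cE(i+1)\otimes\cU)\to H^0(\bE(i+1)\otimes\cU)
\]
is zero, then $\bL:A_i^{\oplus m}\to A_{i+1}^{\oplus m}$ is injective.
\end{lemma}

\begin{proof}
The map $H^0(\cO(j))^m\to H^0(\cU(j))$ is onto for every $j$. In particular $H^0(\cU(j))=0$ for $j<0$. Outside $Z$, the sheaves $\cN\subset\cN^\perp$ are subbundles of $\cE$, and $\cE/\cN^\perp\cong\bigoplus_{\nu\le p}\cO(-d_\nu)$. Since $d_\nu\ge\theta/2>i+1$ for $\nu\le p$, the first assertion follows.

If the displayed map is zero, then every section of $\cE(i+1)\otimes\cU$ is a section of $\cN(i+1)\otimes\cU$. As $\cN$ is a sum of line bundles, such a section lifts to $H^0(\cN(i+1))^m\subset H^0(\cE(i+1))^m$. The cohomology sequence of
\[
0\to\cE(i)^m\stackrel{\bL}{\longrightarrow}\cE(i+1)^m\to\cE(i+1)\otimes\cU\to0
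\]
now shows that $\bL$ is injective on $H^1(\cE(i))^m=A_i^{\oplus m}$.
\end{proof}

\section{Gorenstein algebras of codimension 3}

Recall that $c(s)=2h_s-h_{s-1}-h_{s+1}=\Delta h(s)-\Delta h(s+1)$. By symmetry, $c(s)=c(e-s)$. For $0\le s\le e/2$, let $\mu_s$ and $\mu_s'$ be the numbers of minimal generators and of minimal first syzygies of $I$ of degree at most $s+1$. Taking second differences of dimensions in the minimal resolution of $A$ gives
\begin{equation}\label{concavity}
c(s)=\mu_s-1-\mu'_s .
\end{equation}

\begin{theorem}\label{main}
Let $0\le i<e/2$, and suppose that $\times L:A_i\to A_{i+1}$ is not injective for a general linear form $L$. Set $\rho=2(\lceil e/2\rceil+1-i)$. Then
\[
2h_s-h_{s-1}-h_{s+1}\ge\rho\qquad\text{for all } i\le s\le e-i .
\]
Furthermore, $\rk\bE\ge\rho$, and $I$ has at least $\rho+1$ minimal generators of degree at most $i+1$.
\end{theorem}

\begin{proof}
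By symmetry we may fix $s$ with $i\le s\le e/2$. Let $\cM$ be the kernel of the projection
\[
\cE\to\bigoplus_{d_\nu>s+1}\cO(-d_\nu),
\]
that is, the sheaf of syzygies among the generators of degree at most $s+1$. Since $s+1<\theta/2$, we have $\cM\subset\cN^\perp$. Let $\bM\subset\bE$ be the double dual of the image of $\cM$. It is a vector bundle, say of rank $r$. We will show that $\rho\le r\le c(s)$. By \eqref{concavity}, this proves all three assertions.

Let $\lambda$ be a general line. By Lemma \ref{lift}, there is a section $w$ of $\cE(i+1)|_\lambda$ whose image in $\bE(i+1)|_\lambda$ is nonzero. The components of $w$ have degrees $i+1-d_\nu$, so they vanish when $d_\nu>s+1$. Thus $w$ lies in the fibre of $\cM(i+1)$ at a general point of $\lambda$. Since $\cM$ is saturated in $\cE$, it is a subbundle along $\lambda$, and so $w$ is a section of $\cM(i+1)|_\lambda$. It follows that $H^0(\bM(i+1)|_\lambda)\ne0$.

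Write $\bM|_\lambda=\bigoplus_{l=1}^r\cO(a_l)$ with $a_1\ge\dots\ge a_r$. We have just seen that $a_1\ge-i-1$. Let $q$ be the least index with $a_q-a_{q+1}\ge2$, or $q=r$ if there is none. Then $a_l\ge-i-l$ for $l\le q$. By Theorem \ref{cited} i), or trivially if $q=r$, there is a subsheaf $\cS\subset\bM$ of rank $q$ with
\[
\delta(\cS)=\sum_{l=1}^q\Big(a_l+\frac\theta2\Big)\ge\frac q2\,(e+2-2i-q).
\]
By Proposition \ref{core}, $q\ge e+2-2i$, and equality is possible only if $q$ is even. Hence $q\ge e+3-2i$ when $e$ is odd. For either parity we get $r\ge q\ge\rho$.

On the other hand, $\cM$ is nonzero, so its rank is $\mu_s-1$. The minimal syzygies of degree at most $s+1$ are among the summands of $\cN$, and for degree reasons they lie in $\cM$. So the kernel of $\cM\to\bE$ has rank at least $\mu_s'$. Therefore $r\le\mu_s-1-\mu_s'=c(s)$.
\end{proof}

\begin{corollary}\label{wlp}
The algebra $A$ has the WLP in each of the following cases:
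\begin{enumerate}
\item $c(s)\le3$ for some integer $s$ with $|s-\frac e2|\le1$;
\item $I$ has at most four minimal generators of degree at most $\lceil e/2\rceil$;
\item $A$ has the Hilbert function of a complete intersection quotient of $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
If the WLP fails, then by Remark \ref{facts} (1) the theorem applies with $i=n$ and $\rho=4$. This gives (1) and (2). A complete intersection has $c(n)\le2$ by \eqref{concavity}, so (3) follows from (1).
\end{proof}

\begin{corollary}\label{numerical}
The algebra $A$ has the WLP in each of the following cases:
\begin{enumerate}
\item $I$ has initial degree at most $3$;
\item $h_s\le4s-3$ for some $1\le s\le\frac e2$;
\item the Sperner number of $A$ is at most $2e-5$;
\item $e$ is even, and either $e\le10$, or $I$ has initial degree at most $5$, or $h_s\le6s-10$ for some $1\le s\le\frac e2-1$, or the Sperner number is at most $3e-14$.
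\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that the WLP fails. We combine Corollary \ref{wlp} (1) with Remark \ref{facts} (2).

If $e=2n+1$, then $\Delta h(n)=c(n)\ge4$. So $n\ge3$, $I_3=0$, and $h_s\ge4s-2$ for $s\le n$. In particular $h_n\ge2e-4$.

If $e=2n+2$, then $2\Delta h(n+1)=c(n+1)\ge4$, and so $\Delta h(n)=c(n)+\Delta h(n+1)\ge6$. Hence $n\ge5$, $I_5=0$, and $h_s\ge\max\{6s-9,\,4s-2\}$ for $s\le n$. Finally $h_{e/2}\ge h_n+2\ge3e-13$, and $3e-13\ge 2e-2$ because $e\ge12$.
\end{proof}

\begin{example}
Corollary \ref{wlp} does not require the Hilbert function to be small. For every $n\ge3$, the Gorenstein Hilbert function of socle degree $2n+1$ whose first difference begins $(1,2,\dots,n,3)$ forces the WLP. It agrees with the compressed Hilbert function except in the two middle degrees. For $n=6$ it is
\[
(1,3,6,10,15,21,24,24,21,15,10,6,3,1).
\]
\end{example}

The remaining results of this section hold for every Hilbert function.

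\begin{corollary}\label{window}
For a general linear form $L$, the map $\times L:A_i\to A_{i+1}$ has maximal rank whenever $|2i+1-e|>\sqrt{e+4}-3$. In particular, maximal rank fails for fewer than $\sqrt e$ values of $i$.
\end{corollary}

\begin{proof}
By duality we may assume that $i<e/2$. Put $j=e-2i$, and suppose that the map is not injective. Since $\rho\ge j+2$, Theorem \ref{main} gives
\[
(j+1)(j+2)\le\sum_{s=i}^{e-i}c(s)=2\Delta h(i)\le2(i+1)=e-j+2 .
\]
Thus $(j+2)^2\le e+4$, and $|2i+1-e|=j-1\le\sqrt{e+4}-3$. At most $\sqrt{e+4}-2<\sqrt e$ integers $i$ satisfy this inequality.
\end{proof}

The conjecture on the WLP says that one can take $m=1$ in the next theorem.

\begin{theorem}\label{matrix}
There is an integer $m\ge1$ such that, for a general $m\times m$ matrix $\bL$ of linear forms, the map $\bL:A_i^{\oplus m}\to A_{i+1}^{\oplus m}$ is injective for $i<e/2$ and surjective for $i\ge e/2$. The same holds for every multiple of $m$.
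\end{theorem}

\begin{proof}
It suffices to find one matrix which is injective in all degrees $i\le n$. Indeed, injectivity is an open condition, so a general matrix of that size and its transpose both have this property, and surjectivity follows by duality. For multiples of $m$, use block diagonal matrices.

If $\bE=0$, Lemma \ref{lift} applies with $m=1$. Otherwise, by Proposition \ref{core} and Theorem \ref{cited} ii), there is a smooth curve $C$ of even degree $d$, disjoint from $Z$, on which $\bE$ is semistable. The slope of $\bE(n+1)|_C$ is $-d$ if $e$ is odd, and $-3d/2$ if $e$ is even. Choose an effective divisor $D$ on $C$ of degree $0$ or $d/2$, respectively. Then
\[
\mathcal W=\big(\bE(n+1)|_C\otimes\cO_C(D)\big)\oplus\cO_C(-1)
\]
is semistable of slope $-d$. Let $\cU$ be the bundle given by Theorem \ref{cited} iii). Because of the second summand of $\mathcal W$, Theorem \ref{cited} iv) shows that $\cU$ is the cokernel of a square matrix $\bL$ of linear forms. Its determinant vanishes exactly on $C$. Because of the first summand, $H^0(\bE(i+1)\otimes\cU)=0$ for all $i\le n$. Now apply Lemma \ref{lift}.
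\end{proof}

Watanabe's argument \cite{Wa} deducing the Sperner property from the WLP carries over to matrices.

\begin{corollary}
The algebra $A$ has the Sperner property: every ideal of $A$ can be generated by $\max h_i$ elements.
\end{corollary}

\begin{proof}
Let $\mathfrak a$ be an ideal with $\mu$ minimal generators, and take $\bL$ as in Theorem \ref{matrix}. Its entries lie in the maximal ideal, so
\[
m\mu\le\dim\coker(\bL|_{\mathfrak a^{\oplus m}})=\dim\ker(\bL|_{\mathfrak a^{\oplus m}})\le\dim\ker(\bL|_{A^{\oplus m}})=m\,h_{\lceil e/2\rceil}.\qedhere
\]
\end{proof}

To pass from Gorenstein to level algebras we follow \cite[Section 2]{BMMNZ}, where the idea is credited to Hausel.

\begin{corollary}
Let $B=R/J$ be an artinian level algebra of socle degree $e$ and of any type. Then $(\Delta h_B(0),\dots,\Delta h_B(\lceil e/2\rceil))$ is an O-sequence.
\end{corollary}

\begin{proof}
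By Macaulay duality, $B$ embeds in a finite direct sum of Gorenstein quotients of $R$ of socle degree $e$. So for a suitable $m$, a general $m\times m$ matrix $\bL$ is injective on $B_i^{\oplus m}$ for all $i<e/2$. Let $U=\coker(\bL:R(-1)^m\to R^m)$. Then
\[
\dim(U/JU)_j=m\,\Delta h_B(j)\qquad\text{for } j\le\lceil e/2\rceil .
\]
In particular these differences are non-negative. They equal $j+1$ as long as $J_j=0$. It remains to show that $\Delta h_B(j)\le\Delta h_B(j-1)$ if $j\le\lceil e/2\rceil$ and $J_j$ contains a form $f\ne0$.

For general $\bL$ and a general linear form $\ell$, the forms $\det\bL,\ell,f$ have no common zero in $\PP^2$. Since $U$ is Cohen--Macaulay of dimension 2, the sequence $\ell,f$ is regular on $U$. The module $U/\ell U$ has dimension $m$ in each degree $\ge0$, so $U_j=\ell U_{j-1}+fU_0$. Hence $\times \ell:(U/JU)_{j-1}\to(U/JU)_j$ is onto, as required.
\end{proof}

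\section{Small socle degree}

The only Hilbert function of socle degree at most 8 that escapes Corollary \ref{wlp} is the compressed one of socle degree 7. We treat it by a direct argument.

Let $S=k[x,y]$. For $j\le\min\{a,b\}$, the {\em transvectant} $(\ ,\ )_j:S_a\times S_b\to S_{a+b-2j}$ is the bilinear map with
\[
(u^a,v^b)_j=\langle u,v\rangle^ju^{a-j}v^{b-j}\qquad(u,v\in S_1),
\]
where $\langle u,v\rangle$ is the determinant of the coefficients. We recall its classical descriptions, each up to a nonzero constant. For $f\in S_a$ and $g\in S_b$:
\begin{itemize}
\item $(f,g)_0=fg$;
\item $(f,g)_1$ is the Jacobian $\mathrm{Jac}(f,g)=f_xg_y-f_yg_x$;
\item $(f,g)_2=f_{xx}g_{yy}-2f_{xy}g_{xy}+f_{yy}g_{xx}$;
\item $(f,g)_b=g(\partial_y,-\partial_x)f$.
\end{itemize}
If $g\ne0$ and $\mathrm{Jac}(f,g)=0$, then $f^b/g^a$ is constant by Euler's formula. Thus, for $a,b\ge 1$,
\begin{equation}\label{jac}
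\text{if $(f,g)_1=0$ for two independent forms $f\in S_a$, then $g=0$.}
\end{equation}

\begin{proposition}\label{seven}
Every Gorenstein algebra with Hilbert function $(1,3,6,10,10,6,3,1)$ has the WLP.
\end{proposition}

\begin{proof}
Suppose that $A$ is a counterexample, and let $V=I_4$, which has dimension 5. Here $\theta=10$, so $2t+1=5+p$ and $\rk\bE=4-p$. Theorem \ref{main} gives $\rk\bE\ge4$, so $p=0$. Hence $V$ generates $I$, and the entries of $\Phi$ are quadrics. We record three consequences.
\begin{itemize}
\item[(a)] $V$ has no linear syzygies.
\item[(b)] $V$ has no base points. In particular, no 4-dimensional subspace of $V$ has a common factor.
\item[(c)] In any coordinates, $\dim(V\cap S_4)\le2$.
\end{itemize}
To see (c), note that otherwise $S_5\subset I$ by (a). The perfect pairing $A_3\times A_4\to A_7$ would then embed the 4-dimensional space $S_3$ in the dual of the 3-dimensional space $(R/(x,y)^2)_4$.

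Fix an isomorphism $\phi:A_7\to k$. For $L\in R_1$, let $M(L)$ be the symmetric $10\times10$ matrix of the form $(Q,Q')\mapsto\phi(LQQ')$ on $R_3=A_3$. It is singular for every $L$. The map $Q\mapsto\phi(Q\,\cdot\,)$ identifies $\ker M(L)$ with the space of linear functionals on $R_4$ that vanish on $V+LR_3$. We write a quartic as $f=\sum_{j=0}^4z^{4-j}f_j$, with $f_j\in S_j$.

\medskip
\noindent\underline{\it Step 1}: {\em Suppose that $M(L)$ has corank at least 2 for all $L$ vanishing at a point $P$. Let $V_0=\{f\in V: f(P)=0\}$. Then in suitable coordinates $P=(0:0:1)$ and}
\begin{equation}\label{twocases}
V_0\subset zS_3\oplus S_4\qquad\text{or}\qquad V_0\subset z^2S_2\oplus S_4 .
\end{equation}

Take $P=(0:0:1)$, and parametrize the lines through $P$ by $L_\xi=\xi_2x-\xi_1y$, for $\xi\in\PP^1$. The kernel of $M:\cO_{\PP^1}^{10}\to\cO_{\PP^1}(1)^{10}$ is a subbundle
\[
\cK=\bigoplus_{l=1}^a\cO(-m_l),\qquad a\ge2,\quad 0\le m_1\le\dots\le m_a .
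\]
The quotient $\mathcal Q=\cO^{10}/\cK$ has degree $\sum m_l$. By symmetry, $M$ induces an injection $\mathcal Q\to\mathcal Q^*(1)$. So $2\sum m_l\le10-a$, and hence $m_1+m_2\le4$.

The functionals $f\mapsto f_j(\xi)$ form a basis of the dual of $R_4/L_\xi R_3$. Therefore $\cK$ is isomorphic to the kernel of the map $\bigoplus_{j=0}^4\cO(-j)\to V^*\otimes\cO$ that they define. By (b), the summand with $j=0$ maps isomorphically onto $(V/V_0)^*\otimes\cO$. Thus $\cK$ is isomorphic to the subbundle
\[
\ker\Big(\bigoplus_{j=1}^4\cO(-j)\to V_0^*\otimes\cO\Big).
\]
It follows that $m_1\ge1$ and $m_2\ge2$.

If $m_2=2$, the subbundle $\cO(-m_1)\oplus\cO(-m_2)$ lies in $\cO(-1)\oplus\cO(-2)$, and so equals it. Then $f_1=f_2=0$ for all $f\in V_0$, which is the first case of \eqref{twocases}.

Otherwise $(m_1,m_2)=(1,3)$. The first summand gives $f_1=0$ for all $f\in V_0$. The second then gives a relation $\gamma f_3+\ell f_2=0$ for all $f\in V_0$, with fixed $\gamma\in k$ and $\ell\in S_1$. Since $\cK$ is a subbundle, $\gamma$ and $\ell$ have no common zero on $\PP^1$, so $\gamma\ne0$. Completing the square in $z$ gives the second case of \eqref{twocases}.

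\medskip
\noindent\underline{\it Step 2}: {\em A point $P$ as in Step 1 exists. Moreover, there is a nonzero $g\in R_4$ such that, in any coordinates, every $f\in V$ satisfies
\[
\sum_{a+b=4+j}\epsilon_{ab}\,(f_a,g_b)_j=0\qquad(0\le j\le4),\tag{$E_j$}
\]
where $0\le a,b\le 4$ and the $\epsilon_{ab}$ are nonzero constants.}

By (b) and Bertini's theorem, $V$ contains a smooth quartic. At a point of this quartic, \eqref{twocases} cannot hold. So by Step 1 the generic corank of $M(L)$ is exactly 1. Let $Q_L\in R_3$ be a kernel vector whose coordinates are relatively prime forms, of degree $m$, in the coefficients of $L$. The adjugate of $M(L)$ is symmetric of rank one, so it equals $D(L)\,Q_LQ_L^T$ for a nonzero form $D$ with $2m+\deg D=9$. In particular $m\le4$.

Consider the polynomial $G(L,\ell)=\phi(Q_L\ell^4)$ on $R_1\times R_1$. It is nonzero and has bidegree $(m,4)$. It is unchanged when a multiple of $L$ is added to $\ell$, because $LQ_L\in I$. So it is a highest weight vector, of weight $m-4$, for the action of $SL_2$ on pairs $(L,\ell)$. Highest weights are non-negative, so $m=4$ and $G$ is $SL_2$-invariant. Thus $D$ is linear. The forms $L$ with $D(L)=0$ are those vanishing at a certain point $P$, and for them the adjugate is zero. This is the required point.

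Define a bilinear bracket on $R_4$, with values in the polynomials in $L$, by
\[
[\ell^4,\ell'^4](L)=\det(\ell,\ell',L)^4 .
\]
By the first fundamental theorem for $SL_2$, $G$ is a quartic polynomial in $\ell\wedge L$. So $G(L,\ell)=[\ell^4,g](L)$ for some nonzero $g\in R_4$. By linearity $[f,g](L)=\phi(Q_Lf)$ for all $f\in R_4$, and hence $[f,g]=0$ for $f\in V$. For $u,v,w\in S_1$ and scalars $\alpha,\beta,\gamma$, we have
\[
\det(\alpha z+u,\ \beta z+v,\ \gamma z+w)=\alpha\langle v,w\rangle-\beta\langle u,w\rangle+\gamma\langle u,v\rangle .
\]
Take fourth powers and compare the coefficients of $\alpha^{4-a}\beta^{4-b}$. With $j=a+b-4$, we find that $[z^{4-a}u^a,z^{4-b}v^b](\gamma z+w)$ is zero if $j<0$. If $j\ge 0$, it equals
\[
\epsilon_{ab}\,\gamma^j\langle u,v\rangle^j\langle u,w\rangle^{a-j}\langle v,w\rangle^{b-j}
\]
with $\epsilon_{ab}\ne0$. So $(E_j)$ is the vanishing of the coefficient of $\gamma^j$ in $[f,g]$.

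\medskip
It remains to rule out the two cases of \eqref{twocases}. Note that $\dim V_0=4$. Fix $f^*\in V$ with $f^*_0=1$.

\medskip
\noindent\underline{\it Case 1}: $V_0\subset zS_3\oplus S_4$.
Adding an element of $S_1$ to $z$ preserves this inclusion, so we may assume that $f_1^*=0$. By (c), the forms $f_3$, for $f\in V_0$, span a space of dimension at least 2.

On $V_0$, equation $(E_0)$ reads $\epsilon_{31}f_3g_1+\epsilon_{40}f_4g_0=0$. If $g_0\ne0$, then $f_4=\ell f_3$ for a fixed $\ell\in S_1$. Then $z+\ell$ is a common factor of $V_0$, contrary to (b). So $g_0=0$, and hence $g_1=0$. Now $(E_1)$ and \eqref{jac} give $g_2=0$, and $(E_0)$ for $f^*$ gives $g_4=0$. Therefore $g_3\ne0$, and $(E_2)$ and $(E_3)$ become
\[
(f_3,g_3)_2=0,\qquad(f_4,g_3)_3=0\qquad(f\in V_0).
\]
After a change of $x,y$, the cubic $g_3$ is $x^3+y^3$, $x^2y$ or $x^3$. In the first two cases, the map $S_3\to S_2$ given by $u\mapsto(u,g_3)_2$ is a nonzero multiple of $yu_{xx}+xu_{yy}$ or of $yu_{yy}-2xu_{xy}$. Both maps are onto, so their kernels have dimension 1, which is too small. Hence $g_3=x^3$, and $\partial_y^2f_3=\partial_y^3f_4=0$. But then $x^2$ divides every element of $V_0$, contrary to (b).

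\medskip
\noindent\underline{\it Case 2}: $V_0\subset z^2S_2\oplus S_4$.
By (c), the forms $f_2$, for $f\in V_0$, span a space of dimension at least 2. Also $V_0\cap S_4\ne0$, since $\dim S_2=3$.

On $V_0$, equation $(E_0)$ reads $\epsilon_{22}f_2g_2+\epsilon_{40}f_4g_0=0$. It gives first $g_0=0$ and then $g_2=0$. If $g_1=0$, then $(E_1)$ and \eqref{jac} give $g_3=0$, and $(E_0)$ for $f^*$ gives $g_4=0$. This is impossible, so we may assume that $g_1=x$.

Write $g_3=b_0x^3+b_1x^2y+b_2xy^2+b_3y^3$, and set
\[
T=b_0\partial_y^3-b_1\partial_y^2\partial_x+b_2\partial_y\partial_x^2-b_3\partial_x^3 .
\]
For some constant $\kappa\ne0$, equations $(E_1)$ and $(E_3)$ say that
\[
\partial_yf_4=\kappa\,\mathrm{Jac}(f_2,g_3),\qquad Tf_4=0\qquad(f\in V_0).
\]
The first equation determines $f_4$ modulo $x^4$ from $f_2$. In particular $V_0\cap S_4=\langle x^4\rangle$, and so $f_2$ takes every value in $S_2$. From $Tx^4=0$ we get $b_3=0$.

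For $f_2=x^2$ we have $f_4\equiv2\kappa\,xg_3$ modulo $x^4$. Since $T(xg_3)=2b_1b_2x+4b_2^2y$, we get $b_2=0$.

For $f_2=y^2$ we then have $f_4\equiv-\kappa(3b_0x^2y^2+\frac43b_1xy^3)$. The coefficient of $y$ in $Tf_4$ is $8\kappa b_1^2$, so $b_1=0$.

Thus $g_3=b_0x^3$, and $f_4\equiv-3\kappa b_0x^2f_2$ for all $f\in V_0$. Therefore $V$ contains $(z^2-3\kappa b_0x^2)S_2$. These forms have a linear syzygy, contrary to (a).
\end{proof}

\begin{theorem}
In characteristic zero, every codimension 3 artinian Gorenstein algebra of socle degree $e\le8$ or $e=10$ has the WLP.
\end{theorem}

\begin{proof}
For even $e$, this is part of Corollary \ref{numerical}. If $e=2n+1\le7$ and the WLP fails, then $4\le c(n)=\Delta h(n)\le n+1$. So $e=7$ and $I_3=0$, and Proposition \ref{seven} gives a contradiction.
\end{proof}

\begin{remark}
In the notation of \cite{MZ}, the theorem says that $e_1(3)\ge8$. For $e=9$, Corollary \ref{wlp} applies unless $\Delta h(4)\ge4$. So in socle degree at most 10, the only Hilbert functions that we leave open are $(1,3,6,10,a,a,10,6,3,1)$ with $a=14$ or $15$.
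\end{remark}

\end{document}
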